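\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\zo}{\{0,1\}}
\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Last Boolean Predicate of Arity 4\\ Has a Non-integral Non-redundancy Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

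\begin{abstract}
The non-redundancy $\NRD(P,n)$ of a predicate $P$ is the largest number of $P$-constraints on $n$ variables of which none is implied by the others. Brakensiek, Guruswami, and Putterman found the exponent of $\NRD(P,n)$ for 399 of the 400 non-trivial Boolean predicates of arity 4, and it is an integer in every case. They left the remaining predicate, $R_{181}$, between $\Omega(n^2)$ and $O(n^3)$.

We improve both bounds by a polynomial factor: for an absolute constant $\eps>0$,
\[
\Omega(n^{2+\eps})\le \NRD(R_{181},n)\le O(n^{5/2}).
\]
Consequently, 4 is the least arity of a Boolean predicate whose non-redundancy is not $n^{k\pm o(1)}$ for an integer $k$. The previous examples have arity 9. The upper bound is a short rank argument. The lower bound folds coset complexes of nilpotent groups onto a labeled polytope.
\end{abstract}

\section{Introduction}

An instance of a constraint satisfaction problem (CSP) is \emph{non-redundant} if deleting any one constraint creates a new solution. Bessiere, Carbonnel, and Katsirelos~\cite{BCK20} introduced the maximum size $\NRD(P,n)$ of such an instance to study the learning of CSPs by queries. The same quantity is connected to kernelization~\cite{Car22}, and it governs sparsification~\cite{BG25} and the space needed to decide satisfiability in a stream~\cite{SV26a}.

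Over large domains, every rational number that is at least $1$ occurs as the exponent of $\NRD(P,n)$~\cite{BGJLW25}. Boolean predicates of small arity are much more orderly. Up to arity 3, the non-redundancy is always $\Theta(n)$, $\Theta(n^2)$, or $\Theta(n^3)$~\cite{CJP20,KPS25}. Brakensiek, Guruswami, and Putterman~\cite{BGP26} treated arity 4, where there are 400 non-trivial predicates up to permuting and negating coordinates. They showed that 398 have non-redundancy $\Theta(n^k)$ for an integer $k$. One more, $R_{299}$, has non-redundancy $n^{3-o(1)}$ and $o(n^3)$. Their main open question concerns the last predicate,
\[
R_{181}=\{0000,0001,0010,0100,0111,1000,1011,1101,1111\},
\]
for which they proved $\Omega(n^2)\le\NRD(R_{181},n)\le O(n^3)$. To our knowledge, neither bound has been improved.

Since then, Sharma and Velusamy~\cite{SV26b} have classified all but two of the symmetric Boolean predicates of arity at most 5. Brakensiek, Conlon, Guruswami, He, Nie, Sankar, and Yu~\cite{BCG26}, using lower bounds from~\cite{BGJLW26}, found the first Boolean predicates with a non-integral exponent. Their two examples have arity 9.

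\subsection{Our Contributions}

We show that neither 2 nor 3 is the exponent of $R_{181}$.

\begin{theorem}\label{thm:main}
There is a constant $\eps>0$ such that $\Omega(n^{2+\eps})\le\NRD(R_{181},n)\le O(n^{5/2})$.
\end{theorem}

Our $\eps$ is very small, and we do not determine the exact exponent. The bounds are nevertheless enough to settle the following points, by combining them with the classification and the polynomial representations in~\cite{BGP26}.

\begin{corollary}
Let $P$ be a non-trivial Boolean predicate of arity at most $4$.
\begin{enumerate}
\item We have $\NRD(P,n)=n^{k\pm o(1)}$ for some integer $k$ if and only if $P$ is not equivalent to $R_{181}$.
\item For an integer $d\ge1$, we have $\NRD(P,n)=O(n^d)$ if and only if $P$ is the zero set of a polynomial of degree at most $d$ modulo some integer.
\end{enumerate}
\end{corollary}

As observed in~\cite{BGP26}, $R_{181}$ is a projection of the symmetric predicate $\{x\in\zo^5:\wt(x)\in\{0,2,3\}\}$, which was also left open there. That predicate therefore has non-redundancy $\Omega(n^{2+\eps})$ as well. In particular, the quadratic bound of Deza, Erd\H{o}s, and Frankl for the corresponding intersection problem does not extend to non-redundant instances.

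For the lower bound, we first construct a non-redundant instance in which every pair of variables that occurs in a constraint occurs in polynomially many. This is a \emph{shrinking instance} in the sense of~\cite{BGJLW26}. We then pack many copies of it into a dense graph. The origins of the other ingredients are noted where they are used.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:lower} derives the lower bound from three propositions, which are proved in Sections~\ref{sec:polytope}, \ref{sec:fold}, and~\ref{sec:groups}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

An instance of $\CSP(P)$, for $P\subseteq\zo^4$, consists of a set $V$ of variables and a set $E\subseteq V^4$ of constraints. A \emph{witness} for $e\in E$ is a map $\psi_e:V\to\zo$ with $\psi_e(e)\notin P$ and $\psi_e(e')\in P$ for all $e'\in E\setminus\{e\}$. The instance is \emph{non-redundant} if every constraint has a witness. The maximum of $|E|$ over non-redundant instances with $|V|=n$ is $\NRD(P,n)$. Throughout,
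\[
Q=\{x\in\zo^4:\wt(x)\ne2\},\qquad R=R_{181}=Q\setminus\{1110\}.
\]

\subsection{Conditional Non-redundancy}

Define $\NRD(R\mid Q,n)$ in the same way, with the added requirement that $\psi_e(e)=1110$ for every $e$. The triangle inequality of~\cite{BG25} gives $\NRD(R,n)\le\NRD(R\mid Q,n)+\NRD(Q,n)$.

The predicate $Q$ is the zero set of $\sum_{i<j}x_ix_j$ over $\F_3$. In a non-redundant instance of $\CSP(Q)$, the witnesses show that the quadratic polynomials of the constraints are linearly independent. Hence
\begin{equation}\label{eq:triangle}
\NRD(R,n)\le\NRD(R\mid Q,n)+O(n^2).
\end{equation}

\subsection{Colored Complexes}

Our \emph{colors} are the six pairs of coordinates, $\C=\{12,13,14,23,24,34\}$. For $x\in\zo^4$ and a color $s=ij$, we write $x_s=(x_i,x_j)$.

\begin{definition}
A \emph{complex} is a finite family of 6-element sets of colored vertices, called \emph{chambers}, each containing one vertex of every color. Two chambers, possibly equal, are \emph{$s$-adjacent} if they have the same vertex in every color other than $s$. Two distinct vertices are adjacent if they lie in a common chamber. The complex is \emph{$N$-chordal} if this graph on the vertices has no induced cycle of length between $4$ and $N$.

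A \emph{colored polytope} is a complex formed by the facets of a simplicial $6$-polytope.
\end{definition}

\section{Upper Bounding the Non-redundancy}\label{sec:upper}

By~\eqref{eq:triangle}, the following lemma proves the upper bound in Theorem~\ref{thm:main}.

\begin{lemma}
$\NRD(R\mid Q,n)\le n^2+\sqrt3\,n^{5/2}$.
\end{lemma}

\begin{proof}
Take an instance with $m$ constraints and witnesses satisfying $\psi_e(e)=1110$. Using a separate copy of the variables for each coordinate, we may assume that $E\subseteq A\times B\times C\times Y$ for disjoint sets of size $n$. No tuple of $R$ has the form $(1,1,*,0)$. So a constraint $(a,b,c,y)$ is determined by $(a,b,y)$.

Fix distinct $y,y'\in Y$. Call $(a,b)$ \emph{common} if there are constraints $(a,b,c,y)$ and $(a,b,c',y')$. To such a pair we attach the real linear form $X_a+X_b-X_{c'}$. We claim that these forms are linearly independent.

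Let $(a_0,b_0)$ be common, and let $\psi$ be the witness for its constraint $(a_0,b_0,c_0,y)$. Then $\psi(a_0)=\psi(b_0)=1$ and $\psi(y)=0$. The constraint $(a_0,b_0,c_0',y')$ forces $\psi(y')=1$. At $\psi$, the form of $(a_0,b_0)$ takes the value $2-\psi(c_0')\neq0$.

Now let $(a,b)$ be any other common pair. Since $\psi(y)=0$, we cannot have $\psi(a)=\psi(b)=1$. Since $\psi(y')=1$, it follows that
\[
\psi(a,b,c',y')\in\{0001,0111,1011\}.
\]
In all three cases the form of $(a,b)$ vanishes at $\psi$. This proves the claim, so there are at most $3n$ common pairs.

Let $d(a,b)$ count the constraints containing $a$ and $b$. Summing over $y\ne y'$ and applying the Cauchy--Schwarz inequality,
\[
\frac{m^2}{n^2}-m\le\sum_{a,b}d(a,b)\bigl(d(a,b)-1\bigr)\le3n^3 .
\]
Thus $m(m-n^2)\le3n^5$, and the lemma follows.
\end{proof}

\section{Lower Bounding the Non-redundancy}\label{sec:lower}

We defer the proofs of the next three propositions. The first provides a finite pattern from which all witnesses will be read off.

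\begin{proposition}\label{prop:polytope}
There are a colored polytope $\Sigma$ and a labeling $\lambda$ of its chambers by $Q$ such that exactly one chamber has label $1110$, and $\lambda(f)_s=\lambda(f')_s$ whenever $f$ and $f'$ are $s$-adjacent.
\end{proposition}

The second places this pattern around any chamber of a sufficiently chordal complex.

\begin{proposition}\label{prop:fold}
Let $\Sigma$ be a colored polytope with a chamber $f_0$. There is an $N$ with the following property. For every $N$-chordal complex and each of its chambers $e$, there is a map $\mu_e$ from its chambers to those of $\Sigma$ that preserves $s$-adjacency for every $s$ and has $\mu_e^{-1}(f_0)=\{e\}$.
\end{proposition}

The third supplies $N$-chordal complexes whose size is polynomial in the size of an $s$-adjacency class. Given subgroups $(G_s)_{s\in\C}$ of a group $G$, let $G_I$ be the subgroup generated by the $G_s$ with $s\in I$. Write $\hat s=\C\setminus\{s\}$. The \emph{coset complex} has a vertex of color $s$ for each coset $gG_{\hat s}$, and a chamber $\{gG_{\hat s}:s\in\C\}$ for each $g\in G$. The chambers of the elements of a coset $gG_s$ are pairwise $s$-adjacent.

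\begin{proposition}\label{prop:groups}
For every $N$ there is a constant $D$ with the following property. For every sufficiently large prime $p$, there is a group $G$ with subgroups $(G_s)_{s\in\C}$ of order $p^2$ such that:
\begin{enumerate}
\item the coset complex is $N$-chordal, and distinct elements of $G$ give distinct chambers;
\item $G$ can be identified with $\F_p^{D'}$, for some $D'\le D$, so that for all $I,I'\subseteq\C$ the condition $gG_I\cap g'G_{I'}\ne\emptyset$ is given by $D'$ polynomial equations of degree at most $D$ in $(g,g')$.
\end{enumerate}
\end{proposition}

\subsection{A Shrinking Instance}

Take $\Sigma$ and $\lambda$ from Proposition~\ref{prop:polytope}, and let $f_0$ be the chamber labeled $1110$. Take $N$ from Proposition~\ref{prop:fold} and $G$ from Proposition~\ref{prop:groups}. For $i\in[4]$, let $I(i)$ be the set of three colors containing $i$. The instance $H$ has a variable of \emph{type} $i$ for each coset of $G_{I(i)}$. Its constraints are
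\[
(gG_{I(1)},\,gG_{I(2)},\,gG_{I(3)},\,gG_{I(4)}),\qquad g\in G .
\]
Call two variables of different types \emph{linked} if they occur in a common constraint.

\begin{lemma}\label{lem:gadget}
$H$ is a non-redundant instance of $\CSP(R)$ with $|G|$ constraints. For any two types, it has at most $|G|/p^2$ linked pairs.
\end{lemma}

\begin{proof}
Fix $e\in G$. The bit $\lambda(\mu_e(g))_i$ does not change when $g$ is multiplied on the right by an element of $G_s$ with $i\in s$. So it depends only on $gG_{I(i)}$, and we assign it to that variable. The constraint of $e$ then receives $1110$, and the constraint of every $g\ne e$ receives a tuple of $R$. This gives the witnesses and also shows that the constraints are distinct. Finally, the $p^2$ constraints indexed by $gG_{ij}$ share their variables of types $i$ and $j$.
\end{proof}

\subsection{Packing Induced Copies}

We embed many copies of $H$ as induced subgraphs of one dense graph, in the spirit of~\cite{FF87,AMS12}. A norm form reduces the linking condition to a single equation, so the host graph has density about $1/p$. This is outweighed by the gain of $p^2$ in Lemma~\ref{lem:gadget}. Norms are used in a related way in~\cite{HPVZ26} to construct induced matchings.

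\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Choose a representative in $G$ for each variable of $H$, and fix a color $s=ij$ with $i<j$. The norm from $\F_{p^{D'}}$ to $\F_p$ is a polynomial of degree $D'$ on $\F_p^{D'}$ that vanishes only at $0$. Composing it with the equations of Proposition~\ref{prop:groups} gives a single polynomial of degree at most $D^2$ in $(g,g')$. Among pairs of types $i$ and $j$, it vanishes exactly on the linked ones.

Expand this polynomial in the monomials of $g$. We obtain vectors $a_s(v)\in\F_p^d$, for the variables $v$ of types $i$ and $j$, such that
\[
v\text{ of type }i\text{ and }v'\text{ of type }j\text{ are linked}\iff\langle a_s(v),a_s(v')\rangle=0 .
\]
Append $(1,g,0,0)$ to the vectors of type $i$ and $(0,0,1,g')$ to those of type $j$. Then $a_s$ is nonzero and injective on each type. After padding with zeros, $d>D$ is independent of $s$ and $p$.

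Let $V_1,\dots,V_4$ be disjoint sets with $V_i=(\F_p^d\setminus\{0\})^{I(i)}$, each of size $\nu=(p^d-1)^3$. Join $\xi\in V_i$ to $\xi'\in V_j$ when $\langle\xi_{ij},\xi'_{ij}\rangle=0$. There are at least $\nu^2/(2p)$ edges between any two parts.

To embed $H$ at random, choose independent uniform matrices $M_s\in\mathrm{GL}_d(\F_p)$. For $s=ij$ with $i<j$, the $s$-component of the image of $v$ is $M_sa_s(v)$ if $v$ has type $i$, and $M_s^{-\mathsf T}a_s(v)$ if $v$ has type $j$. This map is injective, and two variables are mapped to an edge if and only if they are linked. Each linked pair is mapped to a uniformly random edge between its two parts.

Take $T=\lfloor p\nu^2/(24|G|)\rfloor$ independent copies. Delete a constraint if one of its six pairs is a linked pair of another copy. A given constraint is deleted with probability at most
\[
6\cdot T\cdot\frac{|G|}{p^2}\cdot\frac{2p}{\nu^2}\le\frac12 .
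\]
So for large $p$, some outcome leaves at least $T|G|/2\ge p\nu^2/96$ constraints, all distinct.

Given a surviving constraint, use its witness on its own copy and assign $0$ everywhere else. A surviving constraint of another copy has at most one variable in this copy. Indeed, two such variables would be joined by an edge, hence linked in this copy, and the constraint would have been deleted. It therefore receives a tuple of weight at most $1$, which lies in $R$.

Thus $\NRD(R,4\nu)\ge p\nu^2/96$, where $\nu=\Theta(p^{3d})$. By Bertrand's postulate and monotonicity in $n$, we get $\NRD(R,n)=\Omega(n^{2+1/(3d)})$.
\end{proof}

\section{Constructing the Labeled Polytope}\label{sec:polytope}

In this section we prove Proposition~\ref{prop:polytope}. We exhibit labelings in which the signed numbers of occurrences of $1110$ are coprime, and we show that occurrences of opposite signs can be canceled. The cancellation is modeled on the Hurewicz theorem, which was applied to ternary CSPs in~\cite{BGP26b}. Our argument is combinatorial and does not invoke that theorem.

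\subsection{Tiles and Blocks}

A \emph{tile} is a tuple $x=(x_s)_{s\in\C}$ of arbitrary symbols, called its \emph{panels}. Each $x\in\zo^4$ is a tile, with panels $x_{ij}=(x_i,x_j)$.

A \emph{block} on a nonempty set $I\subseteq\C$ is an edge-colored Cartesian product of single edges and even cycles of length at least 4. Each single edge has one color, each cycle alternates between two, and each color of $I$ is used in exactly one factor. Thus every vertex meets exactly one edge of each color in $I$.

A \emph{labeling} assigns tiles to the vertices so that the ends of each $s$-edge have the same $s$-panel. A \emph{punctured labeling} does the same with one vertex $o$ omitted. A tile \emph{fills} a punctured labeling if placing it at $o$ gives a labeling.

We enlarge $R$ one tile at a time. Given an unfilled punctured labeling of a block on $I$ by existing tiles, we adjoin a tile that fills it, using new symbols for its panels outside $I$. We schedule these steps so that every punctured labeling is eventually filled. Let $\overline R$ be the resulting countable set of tiles.

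\begin{lemma}\label{lem:eliminate}
If $1110\in\overline R$, then Proposition~\ref{prop:polytope} holds.
\end{lemma}

\begin{proof}
Start with the boundary of the $6$-dimensional cross-polytope, giving antipodal vertices the same color. Label every chamber $1110$, and call one of them the root. We remove adjoined tiles from the non-root chambers, latest first, while keeping the $s$-panels of $s$-adjacent chambers equal. The replacement we use is a variant of the cross-flips of~\cite{IKN17}.

Let $x$ be the latest tile on a non-root chamber, and suppose it was adjoined for a block on $I$. Its panels outside $I$ occur in no other label in use. The chambers containing a given face with color set $I$ are connected by adjacencies with colors outside $I$. Hence the non-root chambers labeled $x$ form a disjoint union of stars of faces $\sigma$ with color set $I$.

The block is the adjacency graph of the facets of a join $\Delta$ of $0$-spheres and polygons. Identify $\sigma$ with the facet $o$ of $\Delta$. Replace each chamber $\sigma\cup\tau$ by the chambers $\sigma'\cup\tau$, where $\sigma'$ runs over the other facets of $\Delta$. Give $\sigma'\cup\tau$ the label of $\sigma'$ in the punctured labeling. The condition on adjacent chambers is preserved, and the new labels are earlier than $x$.

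For $|I|=1$ the complex is unchanged. Otherwise, write $\sigma=\{v_1,\dots,v_k\}$. Perform a stellar subdivision of $\sigma$ at a new vertex $w_1$, then of the edge $v_1w_1$ at $w_2$, then of $v_2w_2$ at $w_3$, and so on up to $w_k$. This replaces $\sigma$ by the other facets of the join of the $0$-spheres $\{v_i,w_i\}$. Repeatedly subdividing edges $w_iw_j$ then turns squares into the required polygons. Stellar subdivisions of the boundary of a simplicial polytope are again polytopal~\cite{ES74}, so we still have a colored polytope.

After finitely many steps, every non-root label lies in $R$.
\end{proof}

\subsection{Labelings of a Torus}

Blocks are bipartite. The \emph{signed count} of a label is its number of occurrences on one side minus its number on the other.

\begin{lemma}\label{lem:torus}
For every even $M\ge24$, some block on $\C$ has a labeling by $Q$ in which $1110$ has signed count $M-1$.
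\end{lemma}

\begin{proof}
Give a point of $\Z^3$ type $1,2,3,4$ if it is congruent modulo 2 to $(0,1,1)$, $(1,0,1)$, $(1,1,0)$, $(0,0,0)$, respectively. Every unit cube has one corner $v_i$ of each type $i$, and every square face contains two of these. Color each face by its two types. The unit cubes modulo $M$, joined across faces, form a block on $\C$. Any $M$-periodic $\zo$-valued function on the typed points labels this block by elements of $\zo^4$.

Let $f_1(x)=x$ and $f_2(x)=x-2\lfloor x/M\rfloor$. Both change by $\pm1$ at each step. For $h=1,2$, let $F_h(v)$ be the sum of $f_h$ over the coordinates of $v$. In a given cube, let $\eta_j=\pm1$ be the value of $f_h$ at the odd end of the $j$th side minus its value at the even end. The differences $F_h(v_i)-F_h(v_4)$, for $i=1,2,3$, are
\[
\eta_2+\eta_3,\qquad\eta_1+\eta_3,\qquad\eta_1+\eta_2 .
\]
So three of the four values $F_h(v_i)$ are equal, and the other differs from them by $2$. The exceptional corner is $v_4$ exactly when $\eta_1=\eta_2=\eta_3$.

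Put $U_1=F_1/M+1/2$ and $U_2=F_2/(M-2)$, and use the function $\lfloor U_1\rfloor-\lfloor U_2\rfloor$. Adding $M$ to a coordinate raises both $U_1$ and $U_2$ by $1$, and
\[
\frac12-\frac6{M-2}<U_1-U_2\le\frac12 .
\]
So the function is periodic and $\zo$-valued. If both floors were non-constant on the typed corners of one cube, then $U_1-U_2$ would be within $4/(M-2)$ of an integer there. This is impossible for $M\ge24$. Hence every label lies in $Q$.

The label $1110$ arises in two ways.
\begin{itemize}
\item The first floor is smaller at $v_4$. Then $v_4$ is the least corner of the cube, and $F_1(v_4)$ lies in one particular even class modulo $M$. There are $(M/2)^2$ such cubes.
\item The second floor is larger at $v_4$. Then the sides are $[2l_j-1,2l_j]$ with $1\le l_j\le M/2-1$, and $l_1+l_2+l_3\equiv0\pmod{M/2-1}$. There are $(M/2-1)^2$ such cubes.
\end{itemize}
The two kinds lie on opposite sides of the block, and $(M/2)^2-(M/2-1)^2=M-1$.
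\end{proof}

\subsection{Canceling Occurrences of 1110}

By Lemma~\ref{lem:eliminate}, the case $J=\C$ of the following lemma proves Proposition~\ref{prop:polytope}.

\begin{lemma}\label{lem:cancel}
For every $J\subseteq\C$ with $|J|\ge3$, some tile of $\overline R$ has the same $s$-panel as $1110$ for all $s\in J$.
\end{lemma}

We use induction on $|J|$. For $|J|=3$, it suffices to label the cube of subsets of $J$ with $1110$ at $\emptyset$ and with tuples of $R$ elsewhere. Up to permuting the first three coordinates, there are three cases.
\begin{itemize}
\item If $J=\{14,24,34\}$, label $\{14\},\{24\},\{34\}$ by $1000,0100,0010$, and larger sets by $0000$.
\item If $J=\{12,13,14\}$, label $\{14\},\{12,14\},\{13,14\}$ by $1000,1011,1101$, and the other nonempty sets by $1111$.
\item If no coordinate lies in all three colors, let an $s$-edge flip the two coordinates outside $s$. The three flips are linearly independent over $\F_2$, so each tuple of odd weight appears exactly once.
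\end{itemize}

For the rest of this section, fix $J$ with $|J|\ge4$. All colors are now taken from $J$. A \emph{gallery} is a sequence of tiles in which each step has a color $s$ and joins two tiles, possibly equal, with the same $s$-panel. Let $K$ consist of the restrictions to $J$ of the tiles that can be reached from $R$ by galleries in $\overline R$. Every punctured labeling by $K$ is filled by a tile of $K$. We write $x[\pi,\rho]$ for $x$ with the panels $\pi$ and $\rho$ substituted in their respective colors.

For $s\in I\subseteq J$ and $s$-panels $\pi,\pi'$, write $\pi\equiv_I\pi'$ if some $x,x'\in K$ agree on $I\setminus\{s\}$ and have $x_s=\pi$, $x'_s=\pi'$. In that case:
\begin{equation}\label{eq:exchange}
\text{if $z\in K$ and $z_s=\pi$, then some tile of $K$ agrees with $z[\pi']$ on $I$.}
\end{equation}
To see this, take the cube of subsets of $I$, punctured at $\emptyset$. Put $x'$ at $\{s\}$, put $x$ at the other sets containing $s$, put $z$ at the remaining sets, and fill the puncture.

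By~\eqref{eq:exchange}, each $\equiv_I$ is an equivalence relation, and $K$ is a union of products of $\equiv_J$-classes. We may therefore identify $\equiv_J$-equivalent panels without affecting membership in $K$ or the filling property. After this, \emph{a tile of $K$ is determined by any $|J|-1$ of its panels}.

Put two $s$-panels in the same \emph{class} if they are $\equiv_{J\setminus\{u\}}$-equivalent for every $u\ne s$. The \emph{box} of $x\in K$ is the product $B=\prod_sB_s$ of the classes of its panels.

\begin{claim}\label{clm:latin}
Any $|J|-1$ panels of different colors from a box $B$ extend to a unique tile of $K$, and this tile lies in $B$.
\end{claim}

\begin{proof}
Let $u$ be the missing color, and take $x\in K\cap B$. Applying~\eqref{eq:exchange} repeatedly with $I=J\setminus\{u\}$ gives the required tile $x'$. For $v\ne u$, apply~\eqref{eq:exchange} with $I=J\setminus\{v\}$ to change the panels of $x'$ outside $\{u,v\}$ back to those of $x$. This shows that $x'_u\equiv_{J\setminus\{v\}}x_u$.
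\end{proof}

\begin{claim}\label{clm:cycle}
Consider a closed gallery in $K$ of even length at least $4$ that alternates between colors $s$ and $t$. For each step, replace its panel by another panel in both tiles of that step. If all but possibly one of the resulting tiles lie in $K$, then all do.
\end{claim}

\begin{proof}
Take the product of the cycle with one edge for each remaining color. Use the modified tiles on one copy of the cycle, punctured at the exceptional tile, and the original tiles on all other copies. The only possible filling is the exceptional tile.
\end{proof}

For a box $B$ and colors $s\ne t$, a \emph{symmetry} is a pair of maps $\theta:B_s\to B_s$ and $\varphi:B_t\to B_t$ that together send $K\cap B$ into itself. By Claim~\ref{clm:latin}, any two panels from $B_s$ and $B_t$ occur together in a tile of $K\cap B$. Hence one value of either map determines the other map, and therefore the whole symmetry.

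A map from a class of color $s$ to itself is a \emph{translation} if it is part of a symmetry for \emph{every} box with that class and \emph{every} $t\ne s$.

\begin{claim}\label{clm:translation}
For any $s$-panels $\pi,\pi'$ in one class, there is a unique translation sending $\pi$ to $\pi'$.
\end{claim}

\begin{proof}
Uniqueness was just noted. Let $\sigma$ be in the class and let $t\ne s$. Choose $z,z'\in K$ with $z_s=\pi$, $z'_s=\sigma$, and $z_t=z'_t$. By Claim~\ref{clm:latin}, there are a unique $t$-panel $\rho$ and a unique $s$-panel $\theta^t(\sigma)$ with
\[
z[\pi',\rho]\in K,\qquad z'[\theta^t(\sigma),\rho]\in K .
\]
Another choice $x,x'$ gives the same $\theta^t(\sigma)$, by Claim~\ref{clm:cycle} applied to the closed gallery through $z,z',x',x$.

Next we show that $\theta^t=\theta^u$ for distinct $t,u\ne s$. Since $|J|\ge4$, there is a color $v\notin\{s,t,u\}$. We may take $z'=z[\sigma,\omega]$ for a $v$-panel $\omega$. Let $x=z[\pi',\rho]$ be as above, and choose a $u$-panel $\rho'$ with $y=z[\pi',\rho']\in K$. The tiles $x$ and $y$ agree in colors $s$ and $v$, and $x[\theta^t(\sigma),\omega]\in K$. Claim~\ref{clm:cycle}, applied to the closed gallery through $y,x,x,x$, gives $y[\theta^t(\sigma),\omega]\in K$. This tile is $z'[\theta^t(\sigma),\rho']$, so $\theta^u(\sigma)=\theta^t(\sigma)$.

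Call the common map $\theta$. Taking $z'=z$ shows that $\theta(\pi)=\pi'$. Given a box $B$ with this class and a panel $\rho_0\in B_t$, choose $z\in K\cap B$ with panels $\pi$ and $\rho_0$. Let $\varphi(\rho_0)$ be the corresponding $\rho$. By the definition of $\theta^t$, the pair $(\theta,\varphi)$ is a symmetry.
\end{proof}

A symmetry that fixes a panel is the identity. So the translations sending $\pi$ to $\pi'$ and $\pi'$ to $\pi$ are inverse to each other. By uniqueness, both maps of any symmetry are translations.

It follows that each translation of $B_s$ extends to a unique \emph{shift} of $B$. By this we mean a family of translations $(\theta_t)_{t\in J}$ such that $\theta_t\theta_u^{-1}$ preserves $K\cap B$ for all $t\ne u$, where $\theta_t$ acts on the panel of color $t$. We can therefore \emph{transport} shifts along a gallery: at an $s$-step, pass to the shift of the next box that has the same $\theta_s$.

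\begin{claim}\label{clm:transport}
Transport from $0000$ to a tile of $\overline R$ does not depend on the gallery.
\end{claim}

\begin{proof}
First consider a closed gallery $x^0,\dots,x^{2l}=x^0$ in two colors $s,t$. After inserting trivial steps, we may assume that $l\ge2$ and that its colors are $s,t,\dots,s,t$. Let $\theta^j$ be the transported shift at $x^j$. Modify the panel of the step into $x^j$ by $\theta^j_s$ for odd $j$, and by $(\theta^j_t)^{-1}$ for even $j$. The tiles $x^1,\dots,x^{2l-1}$ stay in $K$. By Claim~\ref{clm:cycle}, applying $\theta^0_s(\theta^{2l}_t)^{-1}$ to $x^0$ also gives a tile of $K$. So does applying $\theta^0_s(\theta^0_t)^{-1}$. These tiles must be equal, whence $\theta^{2l}=\theta^0$. Thus galleries in the same two colors with the same ends give the same transport.

Next let $x$ be a tile adjoined for a block on $I$. Suppose a gallery enters $x$ from an earlier tile by an $s$-step and leaves to an earlier tile by a $t$-step. Then $s,t\in I$. If $s=t$, we can skip $x$. Otherwise we can go around the rest of the $\{s,t\}$-colored cycle through the puncture, using only earlier tiles. Neither change affects the transport. Removing the latest tile repeatedly, we see that it suffices to treat closed galleries within $R$.

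Let $e_i$ be the tuple with a single $1$ in position $i$, and let $\bar e_i$ be its complement. Since $|J|\ge4$, some color avoids $i$. So there is a step from $0000$ to $e_i$, and likewise from $\bar e_j$ to $1111$ for $j\ne4$. The transport along such a step is independent of its color. Any step with panel $00$ can be routed through $0000$ in its own color, and any step with panel $11$ can be routed through $1111$. The remaining non-trivial steps join $e_i$ to $\bar e_j$ in the color $ij\in J$, where $j\ne4$. We must therefore show that the transports $T_{ij}$ along the galleries
\[
0000,\quad e_i,\quad\bar e_j,\quad1111
\]
are all equal.

We have $T_{ij}=T_{i'j}$ whenever both are defined, since both galleries can reach $\bar e_j$ using only the colors $ij$ and $i'j$. As $|J|\ge4$, the set $J$ contains two complementary colors $i4$ and $jk$, where $\{i,j,k\}=\{1,2,3\}$. The galleries for $T_{4i}$, $T_{kj}$, and $T_{jk}$ can all be drawn in these two colors, so these three transports are equal. Their second indices cover $\{1,2,3\}$, which finishes the proof.
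\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cancel}]
By induction, the restriction of $1110$ to any $|J|-1$ colors extends to a tile of $\overline R$. Every panel of $1110$ occurs in $R$, so these tiles give elements of $K$.

Fix $r\in J$ and take $x\in K$ agreeing with $1110$ outside $r$. The tiles just found show that $x_r$ and the $r$-panel of $1110$ lie in the same class. Take the shift of the box of $x$ that sends the former to the latter. Transport it to all reachable tiles, which is possible by Claim~\ref{clm:transport}. (Its proof also shows that $R$ is connected by galleries.)

The translation obtained at an $s$-panel depends only on the class of that panel. Indeed, two $s$-panels of one class occur in tiles that agree outside $s$ and one other color, even before panels are identified. These tiles have the same box by Claim~\ref{clm:latin}. They are joined by a step, so they carry the same shift.

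We thus obtain a permutation $\theta_s$ of all the $s$-panels of $K$, for each $s$, such that every $\theta_s\theta_t^{-1}$ preserves $K$. Let $K_j=\theta_r^jK$. Then $K_0=K$, $\theta_sK_j=K_{j+1}$ for all $s$, and $1110\in K_1$.

Take a labeling from Lemma~\ref{lem:torus} and delete the edges with colors outside $J$. Each component is a block on $J$. Fix a component and a vertex $o$ in it, and let $m$ be the signed count of $1110$ in this component. Working inward from the leaves of a spanning tree rooted at $o$, choose integers $n_a$ on the edges such that, at each vertex other than $o$, they sum to $-1$ if the label is $1110$ and to $0$ otherwise.

Apply $\theta_s^{n_a}$ to the panel of each $s$-edge $a$. Every label except the one at $o$ now lies in $K$, so that one does too, by the filling property. On the other hand, each $n_a$ cancels in the signed sum over the vertices, so the label at $o$ lies in $K_{\pm m}$. A tile is determined by $|J|-1$ of its panels, and hence $\theta_r^m$ fixes a panel.

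If $\theta_s^m$ fixes the $s$-panel of a tile, then applying $\theta_s^m\theta_t^{-m}$ shows that $\theta_t^m$ fixes its $t$-panel. By connectivity, every $\theta_s^m$ is the identity. Summing $m$ over the components, we find that $\theta_r^{M-1}$ is the identity. Taking $M=24$ and $M=26$ shows that $\theta_r$ is the identity. Therefore $1110\in K_1=K$.
\end{proof}

\section{Folding a Chordal Complex onto a Polytope}\label{sec:fold}

In this section we prove Proposition~\ref{prop:fold}. We describe the position of a chamber relative to $e$ by a word of colors, and we run that word on $\Sigma$. A \emph{subword} need not be contiguous. Following Simon~\cite{Sim75}, write $w\sim_kw'$ if $w$ and $w'$ have the same subwords of length at most $k$. This relation is compatible with concatenation.

The chambers of $\Sigma$ are the vertices of the dual simple polytope. Order them by a generic linear function that is minimized at $f_0$. Let $f\cdot s$ be the higher of $f$ and its other $s$-adjacent chamber, and extend this action to words. Every letter moves $f_0$. For $s\ne t$, the chambers reachable from $f$ by $s$- and $t$-adjacency form a convex polygon. For large $l$, the chamber $f\cdot(st)^l$ is the top of this polygon.

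The next lemma is a case of a theorem of Kl\'ima and Pol\'ak~\cite{KP13} on acyclic, locally confluent automata. We include a proof.

\begin{lemma}\label{lem:KP}
If at most $k$ chambers are higher than $f$ and $w\sim_kw'$, then $f\cdot w=f\cdot w'$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. For $k\ge1$ the two words contain the same letters, and we may assume that one of these moves $f$. Let $s$ and $t$ be the first such letters in $w$ and $w'$, and let $v$ and $v'$ be the suffixes that follow them. If $s=t$, then $v\sim_{k-1}v'$, and induction applies at $f\cdot s$.

Otherwise, write $v=v_1tv_2$ and $v'=v_1'sv_2'$ using the first occurrences of $t$ and $s$. These are also the first occurrences in $w$ and $w'$, so $v\sim_{k-1}v_2'$ and $v'\sim_{k-1}v_2$. In the list
\[
v_2',\quad sv_2',\quad v',\quad v_2,\quad tv_2,\quad v,\quad v_2',
\]
each word has all the subwords of length at most $k-1$ of its predecessor. So all are $\sim_{k-1}$-equivalent. Hence $v'\sim_{k-1}v\sim_{k-1}sv\sim_{k-1}tv$, and $v\sim_{k-1}(st)^lv$. By induction, $f\cdot w=(f\cdot s)\cdot(st)^lv$ and $f\cdot w'=(f\cdot t)\cdot(st)^lv$. These are equal for large $l$.
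\end{proof}

Let $k$ be the number of chambers of $\Sigma$, and put $N=12+k6^{k+1}$. Fix a chamber $e$ of an $N$-chordal complex. A \emph{walk} to a chamber $g$ is a sequence of vertices $v_1\in e,v_2,\dots,v_j\in g$, with $1\le j\le k$, in which consecutive vertices are equal or adjacent. Its sequence of colors is a \emph{trace} of $g$.

\begin{lemma}\label{lem:word}
For each chamber $g$ there is a word $w(g)$ such that a word of length between $1$ and $k$ is a subword of $w(g)$ if and only if it is not a trace of $g$.
\end{lemma}

\begin{proof}
For $g=e$, take the empty word. Otherwise choose one walk for each trace. Together with $e$ and $g$, these walks cover at most $N$ vertices, so they induce a chordal graph. The maximal cliques of a chordal graph can be arranged in a tree in which the cliques containing any given vertex form a subtree~\cite{Gav74}.

Both $e$ and $g$ are maximal cliques. Let $e=C_0,C_1,\dots,C_m=g$ be the path between them in the tree, and put $Z_i=C_{i-1}\cap C_i$. Let $w_i$ be the $k$th power of a word listing the colors absent from $Z_i$. Define $w(g)=w_1\cdots w_m$.

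Suppose that the trace $s_1\cdots s_j$ of a chosen walk $v_1,\dots,v_j$ is a subword, with $s_l$ taken from $w_{i_l}$. Then $i_1\le\dots\le i_j$ and $v_l\notin Z_{i_l}$. So the subtree of $v_l$ lies on one side of the tree edge $C_{i_l-1}C_{i_l}$. For $l=1$ this is the side of $e$. Since the subtrees of consecutive vertices meet and $i_l\le i_{l+1}$, the same holds for every $l$. This contradicts $v_j\in g$.

Conversely, suppose that $s_1\cdots s_j$, with $j\le k$, is not a subword. Match it greedily against $w(g)$, and let $l_i$ be the first unmatched position after reading $w_i$. The color $s_{l_i}$ does not occur in $w_i$, so it is the color of some $z_i\in Z_i$. The vertices $z_i$ and $z_{i+1}$ lie in $C_i$. They are therefore equal or adjacent, and they are equal if $l_i=l_{i+1}$. Put $z_i$ in position $l_i$. Fill the positions before $l_1$ from $e$, those after $l_m$ from $g$, and those between $l_i$ and $l_{i+1}$ from a chamber containing $z_i$ and $z_{i+1}$. This gives a walk with trace $s_1\cdots s_j$.
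\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
Set $\mu_e(g)=f_0\cdot w(g)$. This equals $f_0$ exactly when $w(g)$ is empty. That happens exactly when every single color is a trace, that is, when $g=e$.

Let $g$ and $g'$ be $s$-adjacent. They have the same traces among words not ending in $s$. Write a word of length at most $k$ as $us^j$, where $u$ does not end in $s$. It is a subword of $w(g)s^k$ if and only if $u$ is a subword of $w(g)$. So Lemma~\ref{lem:word} gives $w(g)s^k\sim_kw(g')s^k$. By Lemma~\ref{lem:KP}, $\mu_e(g)\cdot s=\mu_e(g')\cdot s$. Hence $\mu_e(g)$ and $\mu_e(g')$ are $s$-adjacent.
\end{proof}

\section{Chordal Complexes of Polynomial Size}\label{sec:groups}

It remains to prove Proposition~\ref{prop:groups}. Finite complexes and groups without short cycles of this kind were constructed by Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS06} and by Otto~\cite{Ott12}. Retractions of $p$-groups were used for this purpose in~\cite{ABJ09}. Here we also need the size to be polynomial in $p$. We achieve this with nilpotent groups of bounded class, and we detect cycles by a variant of the Magnus expansion.

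\subsection{The Group and Its Lie Algebra}

Let $\Phi$ be the free group on twelve generators, two of each color. Let $\Phi_I$ be the subgroup generated by those with colors in $I$. Put $\kappa_0=0$ and $\kappa_k=(2N)^{k-1}$ for $1\le k\le6$, and let $p>2\kappa_6$ be prime. Define $G$ as the quotient of $\Phi$ by the relations
\begin{equation}\label{eq:relations}
x^p=1\ \text{ for each generator }x,\qquad\gamma_{\kappa_{|I|}+1}(\Phi_I)=1\ \text{ for each }I\subseteq\C,
\end{equation}
where $\gamma_j$ denotes the lower central series. Let $G_s$ be generated by the two generators of color $s$.

The Lazard correspondence (see~\cite[Chapter 10]{Khu98}) is an equivalence between finite $p$-groups and Lie rings of $p$-power order, both nilpotent of class less than $p$. It keeps the underlying set and gives the product by the Baker--Campbell--Hausdorff formula. It matches subgroups with subrings and preserves homomorphisms and lower central series.

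Thus $G$ is identified with the Lie algebra $L$ over $\F_p$ on twelve generators defined by the following relations: a bracket of more than $\kappa_k$ generators that uses at most $k$ colors is zero. In particular, $\dim L$ is bounded in terms of $N$, and $G_s\cong\F_p^2$.

The algebra $L$ is graded by the number of generators of each color. The subgroup $G_I$ is the sum $L_I$ of the graded pieces that use only colors in $I$. Hence $\bigcap_sG_{\hat s}$ is trivial, and distinct elements give distinct chambers. The linear projection $\rho_I:L\to L_I$ is a homomorphism of Lie algebras and of groups, and $\rho_I\rho_{I'}=\rho_{I\cap I'}$. With $h=g^{-1}g'$, it follows that
\[
gG_I\cap g'G_{I'}\ne\emptyset\iff h\in G_IG_{I'}\iff h=\rho_I(h)\,\rho_{I\cap I'}(h)^{-1}\rho_{I'}(h).
\]
The last condition is a system of $\dim L$ equations whose degree is bounded in terms of $N$. So only $N$-chordality remains to be proved.

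Extend $L$ to a Lie algebra $\widehat L$ by commuting elements $\delta_s$, for $s\in\C$. Here $[\delta_s,\cdot]$ multiplies each graded piece of $L$ by its degree in color $s$. Since $p>2\kappa_6$, the group $G$ acts on $\widehat L$ by the automorphisms $\Ad(g)=\exp(\ad g)$. Each $\rho_I$ extends to a homomorphism of $\widehat L$ that fixes every $\delta_s$.

\begin{claim}\label{clm:adjoint}
We have $\Ad(h)\delta_s=\delta_s$ if and only if $h\in G_{\hat s}$. If $[\delta_s,\Ad(h)\delta_t]=0$, then $h\in G_{\hat s}G_{\hat t}$.
\end{claim}

\begin{proof}
The element $\Ad(h)\delta_s-\delta_s$ is the image of $[h,\delta_s]$ under the invertible operator $1+\frac12\ad h+\cdots$. All degrees are less than $p$, so $[h,\delta_s]=0$ exactly when $h\in L_{\hat s}$. This proves the first statement.

For the second, $\Ad(h)\delta_t-\delta_t$ lies in $L$ and commutes with $\delta_s$, so it lies in $L_{\hat s}$. Applying $\rho_{\hat s}$ gives $\Ad(\rho_{\hat s}(h))\delta_t=\Ad(h)\delta_t$. By the first statement, $\rho_{\hat s}(h)^{-1}h\in G_{\hat t}$.
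\end{proof}

We also recall the notion of degree for a function $f$ from $\Phi_I$ to an $\F_p$-vector space. Let $\mathfrak a$ be the augmentation ideal of $\F_p[\Phi_I]$. Say that $f$ has \emph{degree at most $d$} if its linear extension vanishes on $\mathfrak a^{d+1}$. We use three standard facts.
\begin{itemize}
\item The function $f$ has degree at most $d$ if and only if, for each generator $x$, the difference $w\mapsto f(wx)-f(w)$ has degree at most $d-1$. This holds because $\mathfrak a^{d+1}=\sum_x\mathfrak a^d(x-1)$.
\item Degree is subadditive under bilinear products, by the product rule for differences.
\item If $f$ has degree at most $d$ and $w\in\gamma_{d+1}(\Phi_I)$, then $f(w)=f(1)$. This holds because $w-1\in\mathfrak a^{d+1}$.
\end{itemize}

\subsection{Excluding Short Induced Cycles}

\begin{proof}[Proof of Proposition~\ref{prop:groups}]
Suppose that the cosets $v_1,\dots,v_m$ form an induced cycle with $4\le m\le N$. Let $s_i$ be the color of $v_i$, with indices of vertices and colors taken modulo $m$. Choose $g_i\in v_i\cap v_{i+1}$, with $g_0=g_m$, and put $h_i=g_{i-1}^{-1}g_i\in G_{\hat s_i}$. The cosets $v_{i-1}$ and $v_{i+1}$ are disjoint, so $h_i\notin G_{\hat s_{i-1}}G_{\hat s_{i+1}}$.

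We construct an action of $G$ in which $h_1\cdots h_m$ acts non-trivially. This is a contradiction, since the product equals $1$.

\medskip\noindent\emph{The action.} Define
\[
\alpha_i(g)=\Ad(\rho_{\hat s_i}(g))\,\delta_{s_{i-1}},\qquad\beta_i(g)=\Ad(\rho_{\hat s_i}(g))\,\delta_{s_{i+1}} .
\]
Then $[\alpha_i(g),\beta_i(g)]=0$. Multiplying $g$ on the right by a generator can change $\alpha_i$ only if its color is $s_{i-1}$, and can change $\beta_i$ only if its color is $s_{i+1}$. By Claim~\ref{clm:adjoint}, the element
\[
\Delta_i=\begin{cases}[\alpha_i(g_{i-1}),\beta_i(g_i)]&\text{if }s_{i-1}\ne s_{i+1},\\ \alpha_i(g_i)-\alpha_i(g_{i-1})&\text{if }s_{i-1}=s_{i+1}\end{cases}
\]
is nonzero. Choose a linear functional $\ell_i$ on $\widehat L$ with $\ell_i(\Delta_i)\ne0$.

A \emph{state} consists of an element $g\in G$ and some registers, arranged in stages $1,\dots,m$. Stage $i$ has a register $z_i\in\F_p$, preceded by a register $y_i\in\widehat L$ if $s_{i-1}\ne s_{i+1}$. We fix $z_0=1$. Write $\partial\alpha_i=\alpha_i(gx)-\alpha_i(g)$, and similarly for $\beta_i$. A generator $x$ replaces $g$ by $gx$ and makes the following simultaneous updates:
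\[
\begin{array}{ll}
y_i\gets y_i+z_{i-1}\,\partial\alpha_i,\quad z_i\gets z_i+\ell_i([y_i,\partial\beta_i])&\text{if }s_{i-1}\ne s_{i+1},\\[3pt]
z_i\gets z_i+z_{i-1}\,\ell_i(\partial\alpha_i)&\text{if }s_{i-1}=s_{i+1}.
\end{array}
\]
These updates are triangular, hence invertible, so they define an action of $\Phi$ on states. The first register of stage $i$ changes only under color $s_{i-1}$, and $z_i$ changes only under color $s_{i+1}$.

Consider a word that avoids color $s_i$ and moves $g$ to $g'$. Along it, $z_{i-1}$ is constant. If $s_{i-1}\ne s_{i+1}$, then $y_i^*=y_i-z_{i-1}\alpha_i$ is also constant, and $[\alpha_i,\partial\beta_i]=0$ at every step. So the total change in $z_i$ is
\begin{equation}\label{eq:change}
\ell_i\bigl([y_i^*,\beta_i(g')-\beta_i(g)]\bigr)\ \text{ if }s_{i-1}\ne s_{i+1},\qquad
z_{i-1}\,\ell_i\bigl(\alpha_i(g')-\alpha_i(g)\bigr)\ \text{ if }s_{i-1}=s_{i+1}.
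\end{equation}

\medskip\noindent\emph{The action factors through $G$.} We check that the relations~\eqref{eq:relations} fix every state. Under powers of one generator $x$, each register that changes is updated from a register that does not. The increments telescope, so $x^p$ acts trivially.

Now let $|I|=k\ge1$ and $w\in\gamma_{\kappa_k+1}(\Phi_I)$, and fix an initial state. The word $w$ fixes $g$. If $s_i\notin I$, then $w$ fixes stage $i$, by~\eqref{eq:change} and the constancy of $y_i^*$.

For the stages with $s_i\in I$, regard $\alpha_i$, $\beta_i$, and the registers as functions of the element of $\Phi_I$ applied to the initial state. For $h\in G_{I\setminus\{s_i\}}$ and any $t$, the operator $\Ad(h)-1$ raises the total degree on $\F_p\delta_t+L_{I\setminus\{s_i\}}$, where $\delta_t$ has degree $0$. This space vanishes above degree $\kappa_{k-1}$. So $\alpha_i$ and $\beta_i$ are functions of degree at most $\kappa_{k-1}$.

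We claim that the registers of such a stage have degree at most $2i\kappa_{k-1}$. If $s_{i-1}\notin I$, its first register is constant. If $s_{i-1}\in I$, then $z_{i-1}$ has degree at most $2(i-1)\kappa_{k-1}$, by induction on $i$ (recall that $z_0$ is constant). By the update rules, each register has degree at most $\kappa_{k-1}$ more than the one before it. This proves the claim. Since $2m\kappa_{k-1}\le\kappa_k$, the word $w$ fixes these stages too.

\medskip\noindent\emph{The cycle acts non-trivially.} Start at $g_0$ with all registers of stages $1,\dots,m$ equal to zero. Apply $h_1,\dots,h_m$ in turn, writing $h_i$ without color $s_i$. We show by induction that after $h_i$ we have $z_i\ne0$, while all later stages are still zero.

During $h_i$, the first register of stage $i+1$, if there is one, cannot change. So it and all subsequent registers stay zero. Stage $i$ starts at zero, so $y_i^*=-z_{i-1}\alpha_i(g_{i-1})$ when $y_i$ is present. By~\eqref{eq:change}, the stage ends with $z_i=\pm z_{i-1}\ell_i(\Delta_i)\ne0$.

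Hence $h_1\cdots h_m$ changes $z_m$, which is the desired contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and Open Questions}\label{sec:conclusion}

We have shown that $R_{181}$ is the only Boolean predicate of arity at most 4, up to symmetry, whose non-redundancy is polynomially far from every integral power of $n$. Its exact exponent remains open. Our $\eps$ depends on the size of the polytope in Proposition~\ref{prop:polytope}, which we have not estimated. We also have no evidence that $5/2$ is tight.

For the symmetric predicate of arity 5 with weights $\{0,2,3\}$, the non-redundancy is now between $\Omega(n^{2+\eps})$ and $O(n^3)$. Is it $O(n^{3-\eps'})$ for some $\eps'>0$?

\end{document}
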